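\documentclass[a4paper]{amsart}
\title{Short proofs of two curvature theorems for fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ext}{\operatorname{ext}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
 We give short, self-contained proofs of the two principal theorems of
 Saji, Umehara and Yamada on the singular curvature of fronts in
 Riemannian $3$-manifolds.
 Their theorem on bounded and non-negative Gaussian curvature is read
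 off from one identity for the derivative of the unit normal.
 Their Gauss-Bonnet formulas for fronts with peaks are reduced, with no
 triangulation, to the classical formula for a smooth metric.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f\colon M^2\to (N^3,g)$ be a $C^\infty$-map from an oriented
surface into an oriented Riemannian $3$-manifold.
It is a {\em front\/} if it has a smooth unit normal field $\nu$ for
which $(f,\nu)$ is an immersion into the unit tangent bundle.
The most common singular points of a front are the
{\em cuspidal edges}, modelled on $(u,v)\mapsto(u,v^2,v^3)$.
Saji, Umehara and Yamada \cite{SUY1} attached to them the
{\em singular curvature\/} $\kappa_s$, and proved two theorems which tie
it to the Gaussian curvature $K$.

The local one \cite[Theorem 3.1]{SUY1} says that $K$ is bounded near a
non-degenerate singular curve exactly when the second fundamental form
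vanishes on the curve, and that
{\it non-negative extrinsic curvature forces $\kappa_s\le 0$}, with
strict inequality under a positive lower bound.
The global one \cite[Theorem 2.3]{SUY1} consists of the formulas
\begin{align}
 \int_{M^2}K\,dA+2\int_{\Sigma}\kappa_s\,ds&=2\pi\chi(M^2),
 \tag{1}\label{eq:unsigned}\\
 \int_{M^2}K\,d\hat A-\sum_{p:\text{peak}}
   \bigl(\alpha_+(p)-\alpha_-(p)\bigr)
   &=2\pi\bigl(\chi(M_+)-\chi(M_-)\bigr)
 \tag{2}\label{eq:signed}
\end{align}
for closed fronts with cuspidal edges and peaks
(the notation is explained in Sections~\ref{sec:curvature}
and~\ref{sec:GB}).
When all peaks are swallowtails, they go back to
Langevin-Levitt-Rosenberg \cite{LLR} and Kossowski \cite{K}.

The proof of the local theorem in \cite{SUY1} treats two kinds of
singular points separately, and constructs ``special adapted
coordinates'' with five normalizations.
Martins-Saji-Umehara-Yamada \cite{MSUY} refined the result.
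For cuspidal edges in $\R^3$ with bounded $K$, the sign of $\kappa_s$
also follows from their formula $4K=-4\kappa_t^2-\kappa_s\kappa_c^2$,
which involves two further invariants.
Teramoto \cite{T} derives that formula using special adapted
coordinates and the smoothness of one principal curvature.
The global theorem is sketched in \cite{SUY1} and proved in full in
\cite{SUY2}.
There one first establishes a Gauss-Bonnet formula for suitable
triangles meeting the singular set, and then triangulates.
The extensions in \cite{DZ} and \cite{S} follow the same scheme.
The Poincar\'e-Hopf argument of \cite{SUY3} gives \eqref{eq:signed}
when all peaks are swallowtails.

Our aim is to prove both theorems in their full generality by shorter
arguments, using only classical surface theory.
For the local theorem, we substitute the single relation
$\nu_v=c\,\nu\times f_u$ into three inner products.
The boundedness criterion then needs no case distinction, and the sign
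of $\kappa_s$ needs no normalization of lengths or angles, no further
invariants, and no appeal to the boundedness criterion.
For the global theorem, we observe that the complex linear part of $df$
stays invertible up to the boundary of $M_+$, peaks included.
It transfers the whole question to a smooth Riemannian metric.

Several ingredients are borrowed.
The direction of $\nu_v$, and the idea of comparing $\kappa_s$ with
first derivatives of the second fundamental form, are already in
\cite{SUY1}; what we add in the local theorem is the shorter route.
Our coordinates are a weaker version of those used at peaks in
\cite{SUY1,SUY2}, and the facts in Lemma~\ref{lem:peak} are essentially
from those papers.
The complex linear part of a differential is a standard tool for
harmonic maps (Eells-Wood \cite{EW}), as is the comparison of two
connections by Stokes' theorem in the smooth Gauss-Bonnet theorem
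(see \cite{So}).
Small rectangles are removed in a similar way in almost-Riemannian
geometry \cite{ABCGS}.
We know of no earlier use of the complex linear part for
\eqref{eq:unsigned} and \eqref{eq:signed}.

Section~\ref{sec:curvature} fixes notation and computes $\kappa_s$.
The global theorem is proved in Section~\ref{sec:GB} and the local one
in Section~\ref{sec:gaussian}, under the same numbers as in
\cite{SUY1}.
These two sections are independent of each other.

\section{Singular curvature}
\label{sec:curvature}
Let $f\colon M^2\to(N^3,g)$ be a front with unit normal $\nu$, and let
$D$ and $\mu_g$ be the Levi-Civita connection and the volume form of
$g$.
The immersion condition means that $D_X\nu\neq0$ whenever $X\ne0$ and
$f_*X=0$; such an $X$ is a {\em null vector}.
For vectors $Y$, $Z$ along $f$ we put
\[
  JY:=\nu\times Y,\qquad \mu(Y,Z):=\mu_g(Y,Z,\nu)=g(JY,Z).
\]
Thus $J$ is the rotation by $\pi/2$ of the plane bundle
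$\E:=\nu^\perp$.

Coordinates $(u,v)$ are always positively oriented.
Subscripts denote covariant derivatives, as in $f_{uu}=D_uf_u$ and
$\nu_v=D_v\nu$. We set
\[
  \lambda:=\mu(f_u,f_v),\qquad
  d\hat A:=\lambda\,du\wedge dv,\qquad
  dA:=|\lambda|\,du\wedge dv.
\]
The {\em singular set\/} is $\Sigma:=\{\lambda=0\}$, and
$M_\pm:=\{\pm\lambda>0\}$.
A singular point is {\em non-degenerate\/} if $d\lambda\neq0$ there,
which forces $f_*$ to have rank one.
It is a {\em cuspidal edge\/} if $d\lambda(\eta)\ne0$ for a null vector
$\eta$, that is, if $\Sigma$ is in addition transversal to $\eta$.
(By \cite{KRSUY} this agrees with the description in the introduction;
we shall not use the normal form.)

\begin{definition}[Singular curvature \cite{SUY1}]
 Orient a curve $\gamma$ of cuspidal edges so that $M_+$ is on its
 left.
 Let $e$ and $ds$ be the unit tangent vector and the line element of
 $f\circ\gamma$.
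 The {\em singular curvature\/} $\kappa_s$ is defined by the equality
 of $1$-forms along $\gamma$
 \begin{equation}\label{eq:def}
   \kappa_s\,ds=\mu(e,De).
 \end{equation}
\end{definition}
Replacing $\nu$ by $-\nu$ reverses both $\mu$ and $\gamma$, and so
preserves $\kappa_s$.

\begin{lemma}[Null coordinates]\label{lem:null}
 Let $p$ be a singular point where $f_*$ has rank one.
 There are coordinates $(u,v)$ centered at $p$ such that $f_u\neq0$
 everywhere and $f_v=0$ on $\Sigma$.
 If $p$ is a cuspidal edge, we can also take $\Sigma$ to be the
 $u$-axis.
\end{lemma}
\begin{proof}
 Take a vector field $X$ near $p$ with $f_*X\ne0$.
 The $1$-form $g(f_*X,f_*\,\cdot\,)$ has no zeros, so its kernel is a
 smooth line field, and this line field contains every null vector.
 By the flow box theorem it is spanned by $\partial_v$ in some
 coordinates, and any curve through $p$ transversal to it can serve as
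 the $u$-axis.
\end{proof}
We call these {\em null coordinates}.
Differentiating $\lambda$ at points where $f_v=0$ gives
\begin{equation}\label{eq:dlambda}
  \lambda_u=\mu(f_u,D_uf_v)=\mu(f_u,D_vf_u),\qquad
  \lambda_v=\mu(f_u,f_{vv})\qquad\text{on $\Sigma$}.
\end{equation}

\begin{proposition}[Singular curvature in null coordinates]
 Along cuspidal edges,
 \begin{equation}\label{eq:ks}
  \kappa_s\,ds=\frac{\mu(f_u,Df_u)}{|f_u|^2},\qquad
  \kappa_s=\frac{\lambda_v\,\mu(f_u,f_{uu})-\lambda_u^2}
                {|\lambda_v|\,|f_u|^3}.
 \end{equation}
\end{proposition}
\begin{proof}
 The vector $\xi=\lambda_v\partial_u-\lambda_u\partial_v$ is tangent to
 $\Sigma$ and has $M_+$ on its left, and $f_*\xi=\lambda_vf_u$.
 Hence $e=\pm f_u/|f_u|$, which gives the first formula.
 For the second, evaluate the first on $\xi$ and use
 \eqref{eq:dlambda}.
\end{proof}
At a non-degenerate singular point which is not a cuspidal edge, we
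have $\lambda_v=0\ne\lambda_u$.
By \eqref{eq:ks}, $\kappa_s\to-\infty$ along any sequence of cuspidal
edges tending to such a point (cf.\ \cite[Corollary 1.14]{SUY1}).
Accordingly $\kappa_s$ is given the value $-\infty$ there.

\section{The Gauss-Bonnet formulas}
\label{sec:GB}
We begin by recalling the singular points that are allowed.
\begin{definition}[Peaks and their angles \cite{SUY1,SUY2}]
 A singular point $p$ other than a cuspidal edge is a {\em peak\/} if
 $f_*$ has rank one at $p$ and, near $p$, the set
 $\Sigma\setminus\{p\}$ consists of cuspidal edges and is the disjoint
 union of finitely many arcs (possibly none) issuing from $p$, each
 $C^1$-regular up to $p$.
 Since $\lambda$ changes sign across each arc, their number is even,
 say $2m(p)$.

 The arcs cut a punctured neighborhood of $p$ into sectors.
 Using further arcs with non-null initial velocity, subdivide until
 each sector has opening less than $\pi$ in a chart.
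 The {\em interior angle\/} of such a sector is the angle in $[0,\pi]$
 between the limiting unit tangent vectors at $f(p)$ of the images of
 its two sides.
 We write $\alpha_\pm(p)$ for the sum of the interior angles of the
 sectors in $M_\pm$.
\end{definition}

\begin{lemma}[Structure of a peak]\label{lem:peak}
 In null coordinates at a peak $p$, each singular arc is a graph
 $v=v(u)$ over an interval $(0,r)$ or $(-r,0)$, and $\kappa_s\,ds$ is
 absolutely integrable on it near $p$.
 Moreover, $\alpha_\pm(p)/\pi$ is the number of halves of the $v$-axis
 that lie in $M_\pm$.
 In particular, $\alpha_+(p)+\alpha_-(p)=2\pi$.
\end{lemma}
\begin{proof}
 Away from $p$ a singular arc is transversal to $\partial_v$, so $u$ is
 strictly monotone on it and it is a graph.
 By \eqref{eq:ks}, $\kappa_s\,ds$ is the restriction of a smooth
 $1$-form to this $C^1$-arc, hence integrable.

 Near $p$, each side of a sector, singular or not, lies in one of the
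 half-planes $\{\pm u>0\}$, and the limiting unit tangent vector of its
 image is $\pm f_u(p)/|f_u(p)|$ with the same sign.
 A sector of opening less than $\pi$ contains at most one half of the
 $v$-axis.
 If it contains one, its sides lie in opposite half-planes and its
 interior angle is $\pi$.
 Otherwise they lie in the same half-plane and the angle is $0$.
\end{proof}

\begin{theorem}[Gauss-Bonnet formulas \cite{SUY1,SUY2}]\label{thm:GB}
 Let $M^2$ be compact and without boundary, and let
 $f\colon M^2\to(N^3,g)$ be a front whose singular points are cuspidal
 edges or peaks.
 Then \eqref{eq:unsigned} and \eqref{eq:signed} hold.
\end{theorem}

The peaks form a closed discrete set, so they are finite in number.
Fix null coordinates at each of them, and a Riemannian metric $g_0$ on
$M^2$ which equals $du^2+dv^2$ near each peak.
The symbols $J_0$, $\nabla$, $K_0$, $dA_0$ and $\kappa_0\,ds_0$ denote
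the rotation by $\pi/2$, the Levi-Civita connection, the Gaussian
curvature, the area form and the geodesic curvature form of $g_0$.
The following lemma is the main step.

\begin{lemma}[Comparison with a smooth metric]\label{lem:compare}
 There are a smooth $1$-form $\beta$ on a neighborhood of
 $M_+\cup\Sigma$, and a smooth real-valued function $\theta$ on the set
 of cuspidal edges, such that
 \begin{alignat}{2}
  K_0\,dA_0&=K\,dA+d\beta &&\text{on $M_+$},
  \label{eq:interior}\\
  \beta+\kappa_0\,ds_0&=\kappa_s\,ds-d\theta\qquad
     &&\text{along cuspidal edges}.
  \label{eq:edge}
 \end{alignat}
 On the singular arcs near a peak, $\theta=-\arctan(dv/du)$.
\end{lemma}
\begin{proof}
 Define $A\colon TM^2\to\E$ by $AX:=f_*X-Jf_*J_0X$. Then $AJ_0=JA$, and
 \[
   g(AX,f_*X)=|f_*X|^2+d\hat A(X,J_0X)\ \ge\ |f_*X|^2
   \qquad\text{on $M_+\cup\Sigma$}.
 \]
 So on this set, if $f_*X\neq0$, then $AX$ is non-zero and makes an
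 {\em acute\/} angle with $f_*X$.
 Now $f_*$ has rank at least one everywhere, and $A$ is complex linear.
 Hence $A$ is an orientation-preserving conformal isomorphism on a
 neighborhood of $M_+\cup\Sigma$.
 For a local $g_0$-unit vector field $X$ there, put
 \[
   \tilde X:=AX/|AX|,\qquad
   \beta:=\mu(\tilde X,D\tilde X)-g_0(J_0X,\nabla X).
 \]
 Rotating $X$ by an angle function $\phi$ rotates $\tilde X$ by $\phi$
 and adds $d\phi$ to both terms, so $\beta$ does not depend on $X$.
 On $M_+$ the two terms are connection forms of $f^*g$ and $g_0$, with
 exterior derivatives $-K\,dA$ and $-K_0\,dA_0$.
 This proves \eqref{eq:interior}.

 Along a curve of cuspidal edges, let $X$ be the $g_0$-unit tangent
 vector, and let $\theta\in(-\pi/2,\pi/2)$ be the angle from $\tilde X$
 to $e=f_*X/|f_*X|$.
 Then $\mu(e,De)=\mu(\tilde X,D\tilde X)+d\theta$, which is
 \eqref{eq:edge} by \eqref{eq:def}.
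 Finally, at singular points near a peak we have $A\partial_u=f_u$.
 For $X=a\partial_u+b\partial_v$ this gives $AX=af_u+bJf_u$, while
 $f_*X=af_u$. Thus $\theta=-\arctan(b/a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
 Let $\varepsilon>0$ be small.
 Around each peak $p$ take a rectangle
 $R_p=\{|u|\le\varepsilon',\,|v|\le\varepsilon\}$, with
 $\varepsilon'\in(0,\varepsilon]$ so small that the graphs in
 Lemma~\ref{lem:peak} miss its horizontal sides.
 Let $W_\pm$ be the closure of $M_\pm\setminus\bigcup_pR_p$, a compact
 surface with corners.
 Since $(R_p,\Sigma\cap R_p)$ is topologically a cone with vertex $p$,
 we have $\chi(W_\pm)=\chi(M_\pm)$.
 The intersection $W_+\cap W_-$ consists of circles and $\sum_pm(p)$
 arcs, and the union $W_+\cup W_-$ is $M^2$ with one disc removed for
 each peak. Hence
 \begin{equation}\label{eq:euler}
   \chi(M^2)=\chi(M_+)+\chi(M_-)+\sum_p\bigl(1-m(p)\bigr).
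 \end{equation}

 Let $\Theta$ be the sum of the exterior angles of $W_+$ with respect
 to $g_0$.
 The classical Gauss-Bonnet theorem for $(W_+,g_0)$, Stokes' theorem
 and Lemma~\ref{lem:compare} give
 \begin{equation}\label{eq:classical}
 \begin{aligned}
  2\pi\chi(M_+)
   &=\int_{W_+}K_0\,dA_0+\int_{\partial W_+}\kappa_0\,ds_0+\Theta\\
   &=\int_{W_+}K\,dA+\int_{\Sigma\cap W_+}(\kappa_s\,ds-d\theta)
      +\Theta+O(\varepsilon).
 \end{aligned}
 \end{equation}
 Here $O(\varepsilon)$ is the integral of $\beta$ over the parts of
 $\partial W_+$ lying on the rectangles, where $\kappa_0=0$.

 To compute $\Theta$, consider a point $q$ where a singular arc crosses
 the right side of $R_p$.
 There $\partial W_+$ follows that side downward, with direction angle
 $-\pi/2$, and the arc leaves $R_p$ with direction angle $-\theta(q)$.
 So the exterior angle at $q$ is $\pi/2-\theta(q)$ if an oriented arc
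 of $\Sigma\cap W_+$ starts at $q$, and $\pi/2+\theta(q)$ if one ends
 there.
 The rotation $(u,v)\mapsto(-u,-v)$ gives the same values on the left
 side.
 The remaining corners of $W_+$ are the ends of the horizontal sides
 lying in $M_+$.
 By Lemma~\ref{lem:peak}, $R_p$ has $\alpha_+(p)/\pi$ such sides, and
 each gives two exterior angles $-\pi/2$. Therefore
 \[
   \Theta=\int_{\Sigma\cap W_+}d\theta
          +\sum_p\bigl(\pi m(p)-\alpha_+(p)\bigr),
 \]
 where closed components of $\Sigma\cap W_+$ contribute nothing because
 $\theta$ is single-valued.
 Thus $\theta$ cancels in \eqref{eq:classical}.
 The form $K\,dA$ is bounded on $M_+$ by \eqref{eq:interior}, and
 $\kappa_s\,ds$ is integrable.
 Letting $\varepsilon\to0$, we get the case of the upper sign in
 \[
   2\pi\chi(M_\pm)=\int_{M_\pm}K\,dA+\int_\Sigma\kappa_s\,ds
      +\sum_p\bigl(\pi m(p)-\alpha_\pm(p)\bigr).
 \]
 The other case follows on replacing $\nu$ by $-\nu$.
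 The difference of the two equations is \eqref{eq:signed}.
 Their sum is \eqref{eq:unsigned}, by \eqref{eq:euler} and
 $\alpha_+(p)+\alpha_-(p)=2\pi$.
\end{proof}

\begin{remark}[Intrinsic formulation]
 The argument involves only the bundle $\E$, its metric connection and
 the homomorphism $f_*\colon TM^2\to\E$.
 It therefore applies unchanged to coherent tangent bundles, and proves
 Theorems A and B of \cite{SUY2}.
\end{remark}

\section{Gaussian curvature near a singular curve}
\label{sec:gaussian}
Let $h(X,Y):=-g(f_*X,D_Y\nu)$ be the second fundamental form, with
coefficients $h_{ij}$.
It is symmetric, since $g(f_u,\nu)=g(f_v,\nu)=0$ and $D_uf_v=D_vf_u$.
At regular points, the product $K_{\ext}$ of the principal curvatures
satisfies
\begin{equation}\label{eq:Kext}
  K_{\ext}\,\lambda=\mu(\nu_u,\nu_v),\qquad
  K_{\ext}\,\lambda^2=h_{11}h_{22}-h_{12}^2.
\end{equation}
By the Gauss equation, $K-K_{\ext}$ is the sectional curvature of $N^3$
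on the plane $\E$, which is a smooth function on all of $M^2$.

\begin{theorem}[\cite{SUY1}]\label{thm:main}
 Let $f\colon M^2\to(N^3,g)$ be a front, and
 $\gamma\colon I\to M^2$ a regular curve of non-degenerate singular
 points, where $I$ is an open interval.
 \begin{enumerate}
  \item[{\rm(a)}] $K$ is bounded near each point of $\gamma(I)$ if and
   only if $h=0$ at each point of $\gamma(I)$.
   In that case $K$ extends smoothly across $\gamma(I)$.
  \item[{\rm(b)}] Let $U\subset M^2$ be open, and suppose that
   $K_{\ext}\ge\delta$ at the regular points of $U$ for a constant
   $\delta\ge0$.
   Then $\kappa_s(p)\le0$ for every $p\in U\cap\gamma(I)$, and
   $\kappa_s(p)<0$ if $\delta>0$.
 \end{enumerate}
 In particular, for fronts in Euclidean $3$-space, $K\ge0$ near
 $\gamma(I)$ implies $\kappa_s\le0$.
\end{theorem}
\begin{proof}
 Take null coordinates.
 On $\Sigma$ we have $f_v=0$, and so $h_{12}=h_{22}=0$.
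 Hence $\nu_v$ is perpendicular to $f_u$ as well as to $\nu$.
 It is non-zero because $f$ is a front. Thus
 \begin{equation}\label{eq:key}
   \nu_v=c\,Jf_u,\qquad c\neq0\qquad\text{on $\Sigma$}.
 \end{equation}

 (a) By \eqref{eq:key}, the smooth function
 $\Lambda:=\mu(\nu_u,\nu_v)$ satisfies
 \[
   \Lambda=c\,g(J\nu_u,Jf_u)=-c\,h_{11}\qquad\text{on $\Sigma$}.
 \]
 So $h$ and $\Lambda$ vanish at the same singular points.
 If $K_{\ext}=\Lambda/\lambda$ is bounded, then $\Lambda=0$ on
 $\Sigma$.
 Conversely, $\lambda$ can be used as a coordinate function, so if
 $\Lambda$ vanishes on $\{\lambda=0\}$, then $\Lambda/\lambda$ extends
 smoothly.

 (b) If $p$ is not a cuspidal edge, then $\kappa_s(p)=-\infty$, as seen
 after \eqref{eq:ks}.
 Otherwise we may assume that $\Sigma$ is the $u$-axis and $p=(0,0)$.
 As $f_v$ vanishes identically on this axis, we have there
 \[
   D_vf_{uu}=D_uD_uf_v+R(f_v,f_u)f_u=0,
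 \]
 where $R$ is the curvature tensor of $g$.
 Differentiating $h_{11}=g(f_{uu},\nu)$ and $h_{22}=-g(f_v,\nu_v)$, and
 using \eqref{eq:key} and \eqref{eq:dlambda}, we find at $p$ that
 \[
   (h_{11})_v=g(f_{uu},\nu_v)=c\,\mu(f_u,f_{uu}),\qquad
   (h_{22})_v=-g(f_{vv},\nu_v)=-c\,\lambda_v\neq0.
 \]
 On the $v$-axis, \eqref{eq:Kext} gives
 $h_{11}h_{22}\ge\delta\lambda^2\ge0$.
 Since $h_{22}$ changes sign at $p$, this forces $h_{11}(p)=0$.
 Divide the inequality by $v^2$ and let $v\to0$.
 Using \eqref{eq:ks} with $\lambda_u=0$, we obtain
 \begin{equation}\label{eq:final}
   \delta\lambda_v^2\le(h_{11})_v(h_{22})_v
     =-c^2\,|\lambda_v|\,|f_u|^3\,\kappa_s(p),
 \end{equation}
 which proves both assertions.
\end{proof}

\begin{remark}
 In (b) we did not assume that $K$ is bounded.
 Along cuspidal edges this comes out of the proof, by $h_{11}(p)=0$ and
 (a).
 Also, the hypothesis $K_{\ext}\ge\delta$ was needed only on one curve
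 through $p$, namely the $v$-axis.
\end{remark}

\begin{example}[Cuspidal edges along plane curves]
 For a smooth function $a(u)$, the map $f(u,v)=(u,a(u)+v^2,v^3)$ is a
 front in $\R^3$, with
 \[
   \nu=\frac{(3a'v,-3v,2)}{\Delta},\qquad \lambda=v\Delta,\qquad
   \Delta:=\sqrt{4+9v^2(1+a'^2)}.
 \]
 The $u$-axis consists of cuspidal edges, on which $h=0$ and $c=-3/2$.
 One computes
 \[
   K=-\frac{18a''}{\Delta^4},\qquad
   \kappa_s=\frac{a''}{(1+a'^2)^{3/2}}.
 \]
 So equality holds in \eqref{eq:final} when $\delta$ is replaced by the
 limit of $K$ at $p$.
 For $a=u^3$, the function $K$ is bounded near each point of the
 $u$-axis, but on no neighborhood of the whole axis.
 Boundedness in \cite[Theorem 3.1]{SUY1} must therefore be understood
 locally along the curve, as we have stated it in (a).
\end{example}

\end{document}
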